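# MACROSCOPIC AVALANCHES ON PERIODIC GRAPHS

Claude

*Autonomous unpublished manuscript*

When the zero-temperature random field Ising model is driven by a slowly increasing field, its magnetization is predicted to jump at weak disorder and to be continuous at strong disorder. The jump has been derived in mean-field theory and on trees but, to our knowledge, has not been proved on any finite-dimensional lattice. We show that for every $d\ge3$ there is a $\mathbb Z^d$-periodic graph on which the prediction holds, with unit couplings and i.i.d. Gaussian fields. The graph is built for the purpose, and the case of the cubic lattice remains open. The main step is a forbidden gap for the final density of a class of random monotone cellular automata. The gap also yields a bootstrap percolation model whose discontinuous transition survives a positive density of immune sites.

**1. Introduction.** Let $G$ be a locally finite graph on which $\mathbb Z^d$ acts freely by automorphisms, with finitely many vertex orbits. We call such a graph *periodic*. Give its vertices independent standard Gaussian variables $\omega_v$, and fix a disorder strength $\sigma>0$. Start with all spins $s_v=-1$, raise an external field $h$ from $-\infty$, and flip $s_v$ to $+1$ as soon as
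$$h+\sigma\omega_v+\sum_{v'\sim v}s_{v'}>0 .$$
One flip may cause others, and the configuration reached at field $h$ does not depend on their order. The *magnetization* $m_\sigma(h)$ is the expected spin, averaged over the vertex orbits. A discontinuity of $m_\sigma$ is a *macroscopic avalanche*: a positive density of spins flip at exactly the same field.

Sethna et al. [12] introduced this model of hysteresis. On the basis of mean-field theory and simulations, they predicted a jump for small $\sigma$ and none for large $\sigma$. Dhar, Shukla and Sethna [4] solved the model on regular trees and found a jump when the degree is at least four. Sabhapandit [10] showed that quasi-one-dimensional systems have none. The connection with bootstrap percolation was explored in [11].

Nandi, Biroli and Tarjus [9] argued that in finite dimension the mean-field mechanism is preempted by the depinning of rare large droplets. Ding, Yang and Zhuang [5] proved that the *ground state* has a macroscopic avalanche on $\mathbb Z^d$, $d\ge3$, at weak disorder. For the dynamics above, they located the field near which most spins flip in dimensions two and three, leaving undecided whether the spins flip simultaneously.

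Our main result is that both predicted regimes occur in finite dimension.

THEOREM 1.1 (Macroscopic avalanche). *For every $d\ge3$ there are a connected $\mathbb Z^d$-periodic graph and constants $c,\sigma_0,\sigma_1>0$ such that $m_\sigma$ has a jump of size at least $c$ for every $\sigma<\sigma_0$, and is continuous for every $\sigma>\sigma_1$.*

See Section 5 for the proof. Only the jump is difficult.

We deduce it from a general statement about monotone growth. Let
$$E:=\{(x_0,\dots,x_d)\in\mathbb R^{d+1};\ \textstyle\sum_i x_i=0\},\qquad \mathbb L:=E\cap\mathbb Z^{d+1}\cong\mathbb Z^d,$$
with the norm $|x|:=\max_i|x_i|$ and closed balls $B(x,r)$. Points of $\mathbb L$ are *sites*. Fix an integer $\rho$. A pair of sites $\{y,z\}$ *surrounds* the site $x$ if the three are pairwise within distance $\rho$ and
$$x_i<\max(y_i,z_i)\qquad\text{for all } i .$$

A *rule* at $x$ is an increasing function $\varphi_x:2^{\mathbb L}\to\{0,1\}$ that depends only on the sites of $B(x,\rho)\setminus\{x\}$. Starting from $F=\varnothing$, add $x$ to $F$ whenever $\varphi_x(F)=1$, and call the final set $\langle\varnothing\rangle$. The site $x$ is *regular* if $\varphi_x(\{y,z\})=1$ for every pair that surrounds it, and is a *defect* otherwise. A *$(\rho,q)$-system* is a random family of rules such that:

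- its law is translation invariant and positively associated;
- the rules in any two sets at distance greater than $\rho$ are independent;
- each site is a defect with probability at most $q$.

Put $\theta:=\mathbf P[0\notin\langle\varnothing\rangle]$.

THEOREM 1.2 (Density gap). *For every $d\ge3$ there is $\theta_0>0$ with the following property. For every $\zeta>0$ and every sufficiently large $\rho$, there is $q>0$ such that each $(\rho,q)$-system satisfies $\theta\le\zeta$ or $\theta\ge\theta_0$.*

See Section 4 for the proof. Forbidden gaps are a familiar route to first-order transitions in equilibrium, as in [3], but here there is no free energy to work with.

Toninelli and Biroli [14] proved a discontinuous transition for a planar bootstrap percolation model. Their argument relates a deterministic rule exactly to oriented percolation. Gaussian fields produce violations of any deterministic rule, including sites that refuse to flip. Growth among such sites is called *polluted* [7], and Theorem 1.2 gives a discontinuity that tolerates them.

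COROLLARY 1.3. *Let $d\ge3$, let $\rho$ be large and let $q\ge0$ be small. Independently make each site immune with probability $q$, and infect each remaining site with probability $p$. Thereafter, infect every nonimmune site that is surrounded by an infected pair. The final infected density is discontinuous at some $p\in(0,1)$.*

See Section 5 for the proof.

The proof of Theorem 1.2 is a dichotomy, in line with the depinning picture of [9]. If, at some scale, a flat front produces a solid bump with nonnegligible probability, then large droplets invade almost everything. Otherwise, droplets are blocked at all scales. The main difficulty in the second case is to exclude invasion by a ramified set that contains no large solid piece. We use the fact that two disjoint homothetic simplices can be close to each other only in one small region.

**2. Background: simplices, closures and defects.** Throughout, $d\ge3$, and $c,C$ denote positive constants that depend only on $d$. Where a set of sites is called for, a subset of $E$ stands for the sites that it contains.

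For $a\in\mathbb R^{d+1}$, let $T(a):=\{x\in E;\ x_i\le a_i\text{ for all }i\}$. By a *simplex* we always mean such a set. Its *size* is $s(a):=\sum_i a_i/(d+1)$, and it is nonempty iff $s(a)\ge0$. We write $\vee,\wedge$ for coordinatewise maximum and minimum, $e_i$ for the unit vectors, and $a+t$ for $a+(t,\dots,t)$. The following facts are elementary.

- A simplex $T(a)$ of size $s\ge0$ has diameter $(d+1)s$. It lies between the balls of radii $s$ and $ds$ about its *center* $a-s$. Each of its points lies in a subsimplex of any smaller nonnegative size.
- The $t$-neighborhood of a nonempty $T(a)$ lies in $T(a+t)$, which lies in the $dt$-neighborhood of $T(a)$.
- $T(a)\cap T(b)=T(a\wedge b)$ and $s(a\vee b)+s(a\wedge b)=s(a)+s(b)$.
- For $y,z\in E$, we have $|y-z|\le(d+1)s(y\vee z)\le d|y-z|$.

Also, for distinct $y,z\in E$ there is $e\in E$ with $|e|\le1$ and
$$(y+te)\vee(z-te)\ge (y\vee z)+t/d\qquad(t\ge0). \tag{2.1}$$
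Indeed, let $e$ equal $1/|I|$ on $I:=\{i;\ y_i\ge z_i\}$ and $-1/(d+1-|I|)$ elsewhere.

Two sites are *adjacent* if their distance is at most $\rho$. Paths and components of sets of sites refer to this adjacency. Let $\partial\Lambda$ be the set of sites outside $\Lambda$ that are adjacent to $\Lambda$.

A set $F$ is *closed in* $\Lambda$ if it contains every $x\in\Lambda$ with $\varphi_x(F)=1$. Let $\langle A\rangle_\Lambda$ be the least superset of $A$ that is closed in $\Lambda$. It is obtained by adding sites one at a time, and it depends only on the rules in $\Lambda\setminus A$. Say that $F$ is *grown in* $\Lambda$ if $F=\langle F\setminus\Lambda\rangle_\Lambda$. Induction on the order of addition gives two facts. First, $\langle A\rangle_\Lambda$ is grown in every subset of $\Lambda\setminus A$. Second, if $F$ is grown in $\Lambda$, then every component $\Gamma$ of $F$ satisfies
$$\Gamma\cap\Lambda\subset\langle\Gamma\cap\partial\Lambda\rangle_\Lambda. \tag{2.2}$$

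Defects leave small islands behind, which we wish to ignore. Let $F^{[r]}$ be the union of $F$ and all components of $\mathbb L\setminus F$ of diameter less than $r/\rho$. This set increases with $F$ and $r$. It is closed wherever $F$ is, since the two sets agree on $B(x,\rho)$ for every $x\notin F^{[r]}$. Say that $F$ *$r$-fills* a set if all sites of that set belong to $F^{[r]}$.

A *fork* consists of two pairs $\{v_1,v_2\}$ and $\{v_3,v_4\}$ that surround $0$, such that some linear functional $\tau$ is positive on all four vectors, and another, $f$, is positive on $v_1,v_2$ and negative on $v_3,v_4$. The next lemma is a form of Toom's contour argument [15]; compare the Toom cycles of Swart, Szabó and Toninelli [13].

LEMMA 2.1. *There is $\alpha=\alpha(d,\rho)>0$ with the following property. Let $F$ be closed in a finite set $\Lambda$, let $x\in\Lambda\setminus F$, and fix a fork. Suppose that no path from $x$ in $\mathbb L\setminus F$ with steps in the fork leaves $\Lambda$. Then $x$ lies in a connected subset of $\Lambda$ in which the proportion of defects is at least $\alpha$.*

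PROOF. Each regular $y\in\Lambda\setminus F$ has successors $y^+\in y+\{v_1,v_2\}$ and $y^-\in y+\{v_3,v_4\}$ outside $F$. Build a binary tree, labeled by sites, with root $x$, in which a regular $y$ has children $y^+,y^-$ and a defect is a leaf. The tree is finite, because its branches stay in $\Lambda$ and $\tau$ increases along them.

Traverse the tree depth first, visiting $y^+$ before $y^-$. The labels form a closed walk from $x$. A step increases $f$ if it goes to a $+$ child or returns from a $-$ child, and decreases $f$ otherwise. Thus, there are exactly two decreasing steps between consecutive leaves, and none before the first leaf or after the last.

Whenever two leaves have the same label, erase the part of the walk between them. We end with a closed walk from $x$ that visits $k$ distinct defects and has $2(k-1)$ decreasing steps. It has at most $2\kappa(k-1)$ increasing steps, where $\kappa:=\max_j|f(v_j)|/\min_j|f(v_j)|$. Hence, it visits at most $(2+2\kappa)k$ sites. There are only finitely many forks, so the lemma follows. $\square$

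Call a finite connected set *rich* if its proportion of defects is at least $\alpha/2$. Call $\Lambda$ *$r$-clean* if it contains no rich set with at least $r/\rho^3$ sites. When $r\le\rho^3$, this means that $\Lambda$ contains no defect.

LEMMA 2.2. (a) *Fix $\rho$ and $b$. As $q\to0$, the probability that $0$ lies in a rich set tends to $0$. So does the probability that $B(x,br)$ is not $r$-clean, uniformly in $x$, in $r\ge1$ and in the system.*

(b) *Let $\Lambda$ be $r$-clean. Every path of diameter at least $r/\rho^2$ has a site that lies in no connected subset of $\Lambda$ with defect proportion at least $\alpha$.*

PROOF. The number of connected sets of $n$ sites through a given site is at most exponential in $n$. By finite dependence, the probability that one of them is rich is at most $(C'q^{c'})^n$, where $C',c'$ depend only on $d$ and $\rho$. Summing over $n\ge\max(1,r/\rho^3)$ and over the sites of the ball gives (a).

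Suppose that (b) fails, and take two sites of the path at distance at least $r/\rho^2$. Join them by a shortest chain of connected subsets of $\Lambda$ with defect proportion at least $\alpha$, consecutive ones having connected union. No site is in three of these sets, so their union is rich. It has at least $r/\rho^3$ sites, a contradiction. $\square$

**3. Filling simplices.** In dimension at least three, growth can go around sparse obstacles, as in the work of Gravner and Holroyd [6]. We need the following deterministic form of this principle.

PROPOSITION 3.1 (Filling). *Given $\delta\in(0,1)$, the following holds for all large $\rho$. Let $r\ge\rho$ and $r'\ge\delta r$. Suppose that $B(o,4dr)$ is $r$-clean and that $F$ is closed in it. If $F$ $r'$-fills the $\delta r$-neighborhood of a curve in $B(o,r)$ from $y$ to $z$, then $F$ $r'$-fills $T(y\vee z)$.*

PROOF. Take a sequence of counterexamples with $\rho\to\infty$, put $\Omega:=\mathbb L\setminus F^{[r']}$, and rescale by $x\mapsto(x-o)/r$. Along a subsequence, $\Omega$ converges in the Kuratowski sense to a closed set $Z$, and the curves and their endpoints converge. Denote the limiting endpoints again by $y,z$. Let $Q$ be the interior of the simplex of size $2$ centered at $0$. Then $y$ and $z$ lie in one component $O$ of $Q\setminus Z$, while $Z$ meets $T(y\vee z)\subset Q$.

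*Claim: Let $x\in Z\cap Q$, and let $v,v'\in E$ be linearly independent, with all coordinates of $v\vee v'$ positive. Then no polygonal arc in $O$ joins the two sides of the planar sector $x+\mathbb R_+v+\mathbb R_+v'$ within that sector.*

Since $d\ge3$, there is $n\in E$ outside the span of $v,v'$. Choose $\tau$ and $f$ to take the values $1,1,0$ and $0,0,1$, respectively, on $v,v',n$. Fix a small $t>0$. Take rational vectors close to $v+tn$, $v'+tn$, $v-tn$, $v'-tn$, and multiply them by a common denominator. They form a fork once $\rho$ is large.

Take sites of $\Omega$ whose rescalings tend to $x$. Within distance $o(r)$ of them there are sites of $\Omega$ for which the conclusion of Lemma 2.1, with $\Lambda=B(o,4dr)$, fails. This is trivial if $r\le\rho^3$. If $r>\rho^3$, then every component of $\Omega$ has diameter at least $\delta r/\rho$. We may therefore apply Lemma 2.2(b) to a path in $\Omega$ stopped on reaching distance $r/\rho^2$, and $r/\rho^2+\rho=o(r)$.

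Lemma 2.1 now gives paths in $\Omega$ from these sites that leave $B(o,4dr)$ and have steps in the fork. Parameterized by $\tau$, the rescaled paths are uniformly Lipschitz. Take a subsequential limit, and then let $t\to0$. We obtain a curve in $Z$ that starts at $x$, stays in the sector and leaves $Q$. It would have to cross any arc as in the claim. This proves the claim.

Next, $O$ is convex. It suffices to show that $[p,p'']\cup[p'',p']\subset O$ implies $[p,p']\subset O$ for noncollinear points. Suppose that $x\in Z\cap[p,p']$. Move $p,p'$ slightly, keeping $x$ between them, so that $p-p'$ has no zero coordinate. Then $(p-x)\vee(p'-x)$ has positive coordinates. This remains so when $p$ and $p'$ are both slid slightly toward $p''$. The broken line through $p,p'',p'$ then contradicts the claim.

Finally, let $x\in Z\cap T(y\vee z)$. Necessarily $y\ne z$. By (2.1), we may move $y,z$ within $O$ so that $(y-x)\vee(z-x)$ has positive coordinates. If $y-x$ and $z-x$ are linearly dependent, then they have opposite directions, so $x\in[y,z]\subset O$, which is absurd. Otherwise, the segment $[y,z]$ contradicts the claim. $\square$

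Call $x\in F$ *$r$-long* if its component in $F$ contains a site at distance at least $(d+2)r$ from $x$. In the absence of defects, long sites supply the thick curves required by Proposition 3.1.

LEMMA 3.2. *Given $b\ge2$, the following holds for all large $\rho$ and all $r\in[2\rho,b\rho]$. Suppose that $B(x,4d(d+3)r)$ contains no defect, that $F$ is closed in it, and that $x$ is $r$-long. Then $F$ $r$-fills a simplex of size $r$ within distance $\rho$ of $x$.*

PROOF. Take a shortest path in $F$ from $x$ to distance at least $(d+2)r$. No two consecutive steps have length less than $\rho/4$.

Let $y,z$ be the ends of a step of length at least $\rho/4$. Shrinking $T(y\vee z)$ by the factor $1/(2d)$ about $(y+z)/2$ shows that its interior contains a ball $B(p,c\rho)$, with $c<1$, all of whose points are within $\rho$ of both $y$ and $z$. Every site in the convex hull of this ball and $\{y,z\}$, other than $y$ and $z$, is surrounded by $\{y,z\}$. Thus, with $t:=c\rho/10$, the set $F$ contains the $t$-neighborhood of the broken line from $y+(p-y)/10$ through $p$ to $z+(p-z)/10$.

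Let $y'$ be the end of one such broken line and $z'$ the start of the next. Then $|y'-z'|\le\rho/2$. If $y'\ne z'$, take $e$ from (2.1) and choose sites within distance $1$ of $y'+te/2$ and $z'-te/2$. These sites belong to $F$. For large $\rho$, they surround every site within $t/(4d)$ of $[y',z']$.

We obtain a curve in $B(x,(d+3)r)$ whose $t/(4d)$-neighborhood lies in $F$. Its ends are within $\rho$ of the ends of the path, so they are at least $(d+1)r$ apart. Apply Proposition 3.1 and pass to a subsimplex that contains the starting point of the curve. $\square$

**4. The density gap.** Fix the constants
$$L_1:=4d(d+3),\qquad L:=2L_1+2,\qquad C_1:=40(d+1)L,\qquad C_0:=4(d+2)C_1 .$$
Let $K$ be a large integer, depending only on $d$, and put
$$\eta:=K^{-d-1},\qquad M:=LK^{2d+3},\qquad r_*:=\rho/\eta .$$
The unnumbered constants $c,C$ do not depend on $K$. After $K$, we shall choose $\varepsilon$ and $\theta_0$, depending only on $d$. Throughout this section, $\rho$ is large in terms of these constants and $\zeta$, and $q$ is small in terms of all of them and $\rho$.

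We need three definitions.

*Bumps.* Let $H_i(t):=\{x\in\mathbb L;\ x_i\le t\}$. There is an *$i$-bump of scale $u$ at* the site $z$ if $\langle H_i(z_i)\rangle_{B(z,4Mu)}$ $u$-fills $B(z,u/2)$. Let $\beta(u)$ be the probability of this event, maximized over $i$.

*Anchors.* A site $x$ is *$r$-anchored* for $F$ if $F$ $r$-fills a simplex of size $r$ within distance $\eta r$ of $x$. Let $S(o,r)$ be the event that, for every $F$ grown in $B(o,Lr)$, all $r$-long sites in $B(o,r)$ are $r$-anchored. This event depends only on the rules in $B(o,Lr)$. Put $\pi(r):=\sup_o\mathbf P[S(o,r)\text{ fails}]$.

*Blocking.* A set $\Lambda$ is *$u$-blocking* if, whenever $A$ is covered by $J\ge0$ balls of radii $t_1,\dots,t_J$, every component of $\langle A\rangle_\Lambda$ has diameter at most
$$C_1\Bigl((J+1)u+\sum_j t_j\Bigr).$$
This property passes to subsets of $\Lambda$ and to larger $u$.

We first show that anchors and the absence of bumps imply blocking. Blocking will then produce anchors at a larger scale.

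LEMMA 4.1. *There is $C_2=C_2(d,K)$ such that for all $u\ge r_*$ and $o\in E$,*
$$\mathbf P[B(o,Mu)\text{ is not $u$-blocking}]\le C_2\bigl(\pi(u)^2+\beta(u)\bigr).$$

PROOF. Choose a net of at most $CM^d$ sites in $B(o,2Mu)$ that comes within $u/2$ of every point of $B(o,3Mu/2)$. Call a net point $z$ *bad* if $S(z,u)$ fails. Two net points more than $3Lu$ apart are bad independently. Outside an event of the stated probability, the bad points therefore form a set of diameter at most $3Lu$, and no net point has a bump of scale $u$. Assume this, and put $\Lambda:=B(o,Mu)$ and $\ell:=10Lu$.

*Claim: For all $i$ and $t\in[-\infty,\infty)$, the set $F:=\langle H_i(t)\rangle_{B(o,2Mu)}$ has no connected subset of diameter at least $\ell$ in $\Lambda\setminus H_i(t+\ell)$.*

All sites of such a subset would be $u$-long, and one of them, $x$, would be within $u/2$ of a net point $z'$ that is not bad. Since $F$ is grown in $B(z',Lu)$, it $u$-fills a simplex of size $u$ whose center is within $(d+1)u$ of $x$. Let $z$ be a net point within $u/2$ of that center. Then $F$ $u$-fills $B(z,u/2)$. Also $z_i>t$, whence $F\subset\langle H_i(z_i)\rangle_{B(z,4Mu)}$. Thus, there is a bump at $z$, and the claim follows.

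In particular, the components of $F_0:=\langle\varnothing\rangle_\Lambda$ have diameter less than $\ell$. Let $[A]$ be the union of the components of $\langle A\rangle_\Lambda$ that meet $A$. By (2.2), $\langle A\rangle_\Lambda=[A]\cup F_0$. By the claim,
$$A\subset T(a)\quad\Longrightarrow\quad[A]\subset T(a+3\ell).$$

Now let $A$ be covered by balls of radii $t_1,\dots,t_J$. Split $A$ into parts contained in simplices of sizes $t_1,\dots,t_J$. Whenever two of the simplices, $T(a)$ and $T(b)$, are such that $T(a+4\ell)$ meets $T(b+4\ell)$, merge their parts and replace them by $T(a\vee b)$. The new size is at most $s(a)+s(b)+4\ell$.

When this procedure stops, we have parts $A_j$ in simplices of size at most $\sum t_j+4J\ell$, and no ball of radius $\rho$ meets two of the sets $[A_j]$. Hence, $F_0\cup\bigcup_j[A_j]$ is closed in $\Lambda$ and equals $\langle A\rangle_\Lambda$. Each of its components is a component of $F_0$ or lies in one $[A_j]$. Its diameter is thus at most $(d+1)(\sum t_j+(4J+3)\ell)$, as required. $\square$

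The next lemma is the heart of the argument. A filled simplex that cannot be enlarged has only a bounded number of small contacts with the rest of its cluster. By blocking, these contacts could not have created it.

LEMMA 4.2 (Enlarging anchors). *Let $w\ge r_*$, $R:=Kw$ and $u:=\eta w$. Suppose that $\Lambda:=B(x,L_1R)$ is $w$-clean and $u$-blocking, and that $F$ is grown in $\Lambda$. Let $X$ be a ball of radius $D$ such that every $w$-long site in $\Lambda\setminus X$ is $w$-anchored. If $x$ is $w$-long and $\operatorname{dist}(x,X)>C_0D$, then $F$ $R$-fills a simplex of size $R$ within distance $2u$ of $x$.*

PROOF. In this proof, "filled" means $R$-filled by $F$. All curves will lie in $B(x,(d+3)R)$, and Proposition 3.1 will be used with $r=(d+3)R$ and a value of $\delta$ that depends only on $d$ and $K$.

Consider a filled simplex $T(a)$ within $2u$ of $x$, with $w\le s(a)<R$. Call it *extendable* if some filled $T(b)$ satisfies
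$$b\le a+6u,\qquad s(b)\ge7u,\qquad b_i\ge a_i+u\ \text{ for some } i. \tag{4.1}$$
Put $n_0:=2(d+1)K/\eta$ and $t:=u/(dn_0)$. If (4.1) holds, then $s(a\wedge b)\ge u$, so $T(a-t)$ meets $T(b-t)$. Their union has a filled $t$-neighborhood. It contains a curve from the point $y$ with $y_j=a_j-t$ for all $j\ne i$ to a point $z$ with $z_i=b_i-t$. By Proposition 3.1, the simplex $T(a-t+ue_i)$ is filled. Its size exceeds $s(a)$ by at least $u/(2d+2)$.

Start from an anchor $T(a^0)$ of $x$ and repeat this operation. After at most $n_0$ steps, the size reaches $R$ or the simplex is not extendable. Every simplex obtained contains $T(a^0-n_0t)$, and so is within $u+dn_0t=2u$ of $x$. If the size reaches $R$, we are done.

Suppose instead that we stop at a nonextendable $T(a)$ of size $s\in[w,R)$. It contains a rhombus of side at least $s/2$ in a translate of the triangular lattice generated by $e_0-e_1$ and $e_1-e_2$. Since $s/2\ge R/\rho$, the complement of $F$ does not cross this rhombus. By the Hex lemma, $F\cap T(a)$ has a connected subset of diameter at least $s/2$.

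Let $\Gamma$ be the component of $F$ containing that subset. If $\Gamma$ had diameter less than $2(d+2)w$, then (2.2) would give $\Gamma\subset\langle\varnothing\rangle_\Lambda$. Blocking would then give $w/2\le C_1u$, which is false for large $K$. Therefore, all sites of $\Gamma$ are $w$-long.

Let $V:=T(a+3u)$. Since $\rho\le u$, we have $\partial V\subset T(a+4u)$. Each $y\in(\Gamma\cap\partial V)\setminus X$ has an anchor $T(b^y)$ of size $w$. Choose $\hat y\in T(b^y-u/d)$ within $2u$ of $y$.

Suppose that the anchors of two such sites $y,z$ have centers within $w/2$ of each other. Then $T(b^y-u/d)$ meets $T(b^z-u/d)$, so Proposition 3.1 shows that $T(\hat y\vee\hat z)$ is filled. The vector $\hat y\vee\hat z$ satisfies the first and third conditions of (4.1), so it violates the second. Hence, $|y-z|\le7(d+1)u+4u$.

The centers of the anchors can be divided into $CK^d$ classes of diameter at most $w/2$. It follows that $(\Gamma\cap\partial V)\setminus X$ is covered by $CK^d$ balls of radius $Cu$. Apply (2.2) to $V$ and use blocking to get
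$$s/2\le CK^du+C_1D\,\mathbf 1_{\{X\cap\partial V\ne\varnothing\}}.$$
For large $K$, we have $CK^du=Cw/K\le s/4$. Thus, $X$ meets $\partial V$ and $s\le4C_1D$. But then
$$\operatorname{dist}(x,X)\le2u+(d+1)(s+4u)\le(d+2)s\le C_0D,$$
contrary to assumption. $\square$

PROPOSITION 4.3 (Blocking at all scales). *Let $\varepsilon>0$ be sufficiently small in terms of $d$ and $K$. Suppose that*
$$\beta(u)\le\varepsilon^2\qquad\text{for all } u\ge r_*. \tag{4.2}$$
*Then for all $u\ge r_*$ and $o\in E$, the ball $B(o,Mu)$ is $u$-blocking with probability at least $1-\varepsilon$.*

PROOF. By Lemma 4.1, it suffices to show that $\pi(r)\le\varepsilon$ for all $r\ge r_*$. For $r\le K^{2d+3}r_*$, this follows from Lemma 3.2 when $q$ is small.

For larger $r$, put $m:=d+2$, $w:=K^{-m}r$ and $u:=\eta w$. Then $u\ge r_*$ and $Mu=Lr$. Choose a net of at most $CK^{md}$ points that comes within $w$ of every point of $B(o,Lr)$. We claim that $S(o,r)$ holds provided that:

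- $B(o,Lr)$ is $w$-clean and $u$-blocking;
- the net points $z$ at which $S(z,w)$ fails form a set of diameter at most $3Lw$.

Let $F$ be grown in $B(o,Lr)$. For $0\le j\le m$, put
$$w_j:=K^jw,\qquad R_j:=2r+L_1(w_{j+1}+\dots+w_m),\qquad D_j:=(C_0+1)^j(3L+1)w .$$
Let $X_j$ be concentric balls of radii $D_j$ such that $X_0$ contains $B(z,w)$ for each net point $z$ at which $S(z,w)$ fails.

Every $w_j$-long site in $B(o,R_j)\setminus X_j$ is $w_j$-anchored. For $j=0$, this follows from the events $S(z,w)$, since $R_0+(L+1)w\le Lr$. Lemma 4.2 carries the assertion from $j$ to $j+1$. Its last application gives more: every $w_{m-1}$-long site in $B(o,2r)\setminus X_m$ is within $2\eta w_{m-1}=2w$ of an $r$-filled simplex of size $r$.

An $r$-long site in $B(o,r)$ is within $2D_m+\rho$ of such a site, as one sees by following a path in its component until the path is outside $X_m$. For large $K$,
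$$2D_m+\rho+2w\le Kw=\eta r .$$
This proves the claim.

Lemmas 2.2(a) and 4.1 now give $C_3=C_3(d,K)$ such that, for small $q$,
$$\pi(r)\le C_3\bigl(\pi(w)^2+\pi(u)^2+\beta(u)\bigr)+\varepsilon/2 .$$
Since $u,w\in[r_*,r/K]$, induction on the scale completes the proof when $6C_3\varepsilon\le1$. $\square$

We next convert this uniform bound into a summable one, using the subdivision argument of Aizenman and Lebowitz [1].

PROPOSITION 4.4 (The pinned case). *There are $\varepsilon,\theta_0>0$, depending only on $d$, such that (4.2) implies $\theta\ge\theta_0$.*

PROOF. Call a finite connected set $\Gamma$ *self-generated* if $\Gamma=\langle\varnothing\rangle_\Gamma$. When sites are added one at a time starting from $\varnothing$, every component at every stage is self-generated. One addition at most doubles the largest diameter and adds $2\rho$. Hence, a self-generated set of diameter at least $r\ge\rho$ contains one with diameter in $[r,4r)$. Let $\nu(r)$ be the probability that some self-generated set with diameter in $[r,4r)$ meets $B(0,r)$.

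Fix $N=4^k>8C_1$, with $k$ depending only on $d$. We may assume that $M\ge5N$. Let $r\ge r_*$. A set $\Gamma$ counted by $\nu(Nr)$ lies in $B(0,5Nr)$ and shows that this ball is not $r$-blocking. Thus, $\nu(Nr)\le\varepsilon$.

Moreover, for one of $CN^d$ predetermined sites $z$, both of the following occur:

- a self-generated set with diameter in $[r,4r)$ meets $B(z,r)$;
- $\langle B(z,6r)\rangle_{B(0,5Nr)}$ has a component of diameter at least $Nr$.

The first event depends on the rules in $B(z,5r)$ and the second on the rules outside $B(z,6r)$, so they are independent. The second has probability at most $\varepsilon$ by Proposition 4.3. For small $\varepsilon$, we obtain
$$\nu(Nr)\le CN^d\varepsilon\,\nu(r)\le\nu(r)/2,\qquad\sum_{j\ge0}\nu(4^jNr_*)\le2k\varepsilon\le1/2 .$$

If $0$ lies in a component of $\langle\varnothing\rangle$ of diameter at least $Nr_*$, then it lies in a self-generated set of at least that diameter. This has probability at most $1/2$. So with probability at least $1/2$, one of the sites $j\rho(e_0-e_1)$, $0\le j\le N/\eta$, is outside $\langle\varnothing\rangle$. Take $\theta_0:=1/(2+2N/\eta)$. $\square$

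From now on, $\varepsilon$ is the constant of Proposition 4.4.

PROPOSITION 4.5 (The depinned case). *Suppose that (4.2) fails and that $\mathbf P[\varphi_0(\varnothing)=1]>0$. Then $\theta\le\zeta$.*

PROOF. After relabeling the coordinates, we may assume that a $0$-bump of some scale $u\ge r_*$ has probability greater than $\varepsilon^2$. Let $n\ge10M$ be large in terms of $d$ and $\zeta$. Put
$$R:=\lceil nu\rceil,\qquad g:=\lfloor u/4\rfloor,\qquad t:=g/(4d),$$
$$p:=R(d+1,-2,-1,\dots,-1),\qquad p':=R(d+1,-1,-2,-1,\dots,-1).$$
Call a site $x$ *good* if $\langle T(x+R)\rangle_{B(x,12d^2R)}$ $R$-fills both $T(x+p+R)$ and $T(x+p'+R)$. This is an increasing event. We show that its probability can be made arbitrarily close to $1$.

Take $x=0$, let $F$ be the closure just mentioned, and put $F':=F^{[R]}$. Define
$$a^k:=(R+kg,\ R-kt,\ \dots,\ R-kt),\qquad 0\le k\le k_1:=\lceil(d+1)R/g\rceil .$$
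All these coordinates are at least $R/2$, and $T(a^{k_1})$ contains both target simplices.

Suppose that $B(0,12d^2R)$ is $R$-clean, that $T(a^k)\subset F'$, and that there is a $0$-bump of scale $u$ at a site $z$ with $z_0=R+kg$ and $z_j\le0$ for $j\ge1$. We have $H_0(z_0)\cap B(z,5Mu)\subset T(a^k)$. Since $F'$ is closed in $B(z,4Mu)$, it contains the part of $\langle H_0(z_0)\rangle_{B(z,4Mu)}$ in $B(z,5Mu)$. All components of $\mathbb L\setminus F'$ have diameter at least $R/\rho$, so the bump forces $B(z,u/2)\subset F'$.

Let $e:=(1,-1/d,\dots,-1/d)$, and let $y\in E$ have $y_j=a^k_j-t$ for $j\ge1$. The broken line through $y$, $z-ge$, $z+ge$ lies in $B(0,3dR)$. Its $t$-neighborhood lies in $T(a^k)\cup B(z,u/2)$. Proposition 3.1, with $\delta=c/n$, gives $T(a^{k+1})\subset F'$.

For each $k$, there are at least $n/(10M)$ eligible sites $z$ at mutual distances at least $9Mu$, and their bump events are independent. Therefore,
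$$\mathbf P[0\text{ is not good}]\le Cn(1-\varepsilon^2)^{n/(10M)}+\mathbf P[B(0,12d^2R)\text{ is not $R$-clean}].$$
This is as small as we wish, uniformly in $u$, if we choose first $n$, then $\rho$, then $q$.

The good sites among $kp+lp'$, $k,l\ge0$, form an oriented percolation whose range of dependence depends only on $d$. By the domination theorem of [8] and the usual contour bound, we may arrange that for every $k$ there is an oriented path of good sites from $0$ to $k(p+p')$ with probability at least $1-\zeta/2$.

Let $F_\infty$ be the union of $\langle\varnothing\rangle$ and all finite components of its complement. This set is closed in $\mathbb L$ and equals $F_\infty^{[R]}$. Thus, if it contains $T(x+R)$ and $x$ is good, then it contains $T(x+p+R)$ and $T(x+p'+R)$.

Let $\mathcal A$ be the event that $\varphi_x(\varnothing)=1$ for all $x\in T(a^0)$. Positive association gives $\mathbf P[\mathcal A]>0$ and
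$$\mathbf P[k(p+p')\in F_\infty\mid\mathcal A]\ge1-\zeta/2 .$$
A finitely dependent stationary field is mixing, so letting $k\to\infty$ yields $\mathbf P[0\in F_\infty]\ge1-\zeta/2$.

Finally, forks exist for large $\rho$, as seen in the proof of Proposition 3.1. By Lemma 2.1, each site of $F_\infty\setminus\langle\varnothing\rangle$ therefore lies in a rich set. By Lemma 2.2(a), the origin is such a site with probability at most $\zeta/2$ when $q$ is small. $\square$

PROOF OF THEOREM 1.2. If $\mathbf P[\varphi_0(\varnothing)=1]=0$, then $\theta=1$. Otherwise, Proposition 4.4 or Proposition 4.5 applies. $\square$

**5. Corollaries for polluted growth and the Ising model.** To see that both sides of the gap are attained, we use a theorem of Balister, Bollobás, Morris and Smith ([2], Theorem 2.1). Consider a finite family of finite nonempty subsets $X$ of $\mathbb Z^d\setminus\{0\}$, and infect $x$ whenever some $x+X$ is infected. A direction $\xi$ is *stable* if no $X$ lies in $\{v;\ v\cdot\xi<0\}$. The theorem says that if every hemisphere contains a nonempty open set of stable directions, then the final infected density from a Bernoulli($p$) initial set is $O(p^{2/3})$.

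This applies to the pairs that surround $0$. For each $i$, each pair contains a vector with positive $i$th coordinate. Hence, all directions near the projection of $e_i$ to $E$ are stable. These $d+1$ projections span $E$ and sum to zero, so every open hemisphere contains one of them.

Fix $\zeta:=\theta_0/2$, and take $\rho$ and $q$ as in Theorem 1.2.

PROOF OF COROLLARY 1.3. The rules are i.i.d., and the defects are the immune sites. The function $\theta(p)$ is nonincreasing. It tends to $1$ as $p\to0$ by [2], and to $q$ as $p\to1$. It omits the interval $(\zeta,\theta_0)$, so it has a jump in $(0,1)$ when $q<\zeta$. $\square$

PROOF OF THEOREM 1.1. We build $G$ in two stages. Begin with the sites of $\mathbb L$. Join each site to a new vertex, its *trigger*. For each site $x$ and each pair $\{y,z\}$ that surrounds it, add a *gate*, joined to $x$ and to four new vertices called *relays*. Join two of these relays to $y$ and the other two to $z$. For large $\rho$ this graph is connected, since any two sites at distance $1$ are surrounded by a common pair.

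Let $D_v$ be the degree of $v$ in this graph. Put $k_v:=4$ for gates, $k_v:=1$ for sites and relays, and $k_v:=1/2$ for triggers. Let $b_v:=D_v-1-2k_v$. If $b_v>0$, attach $b_v$ leaves to $v$. If $b_v<0$, attach $|b_v|$ copies of the complete graph on five vertices, each by a single edge. The result is the periodic graph $G$.

Write $Y_v:=h-2+\sigma\omega_v$, and call $v$ *typical* if $|Y_v|<1$. A typical leaf always flips. An attached complete graph whose vertices are all typical never flips. Suppose that the attachments of a first-stage vertex $v$ are in these states, and that $j$ of its $D_v$ other neighbors have flipped. The local field at $v$ is then
$$Y_v+2(j-k_v)+1 .$$
Thus, a typical site, gate or relay flips iff $j\ge k_v$. A trigger whose site has not flipped flips iff $Y_v>0$, in which case we say that it *fires*.

Deleting $\mathbb L$ from $G$ leaves finite components, which we call *gadgets*. The sites attached to any one gadget are pairwise within distance $\rho$. To define $\varphi_x(F)$, hold the spins of $F\setminus\{x\}$ at $+1$ and those of all other sites at $-1$, and let the gadgets evolve from the all-minus state. Put $\varphi_x(F):=1$ iff the resulting local field at $x$ is positive. The set of sites that have flipped at field $h$ is then exactly $\langle\varnothing\rangle$.

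The rule $\varphi_x$ is an increasing function of $h$ and of the variables $\omega_v$ at $x$ and in the gadgets attached to $x$. The rules therefore have the required independence, and they are positively associated by Harris's inequality.

Call $x$ *standard* if it and all vertices of its gadgets are typical. In a gadget of typical vertices, the gate for $x$ and $\{y,z\}$ flips iff both $y$ and $z$ have spin $+1$; otherwise, at most three of its neighbors flip. In particular, a relay attached to a site held at $-1$ never flips. For standard $x$, it follows that $\varphi_x(F)=1$ iff the trigger of $x$ fires or $F$ contains a pair that surrounds $x$.

As $\sigma\to0$, the probability that a site is not standard tends to $0$, uniformly for $h\in[3/2,5/2]$. For small $\sigma$, we thus have a $(\rho,q)$-system throughout this interval.

At $h=5/2$, a trigger fires with probability tending to $1$, so $\theta\to0$. At $h=3/2$, the sites that are nonstandard or whose triggers fire form a finitely dependent set of density tending to $0$. By [8], this set is dominated by a Bernoulli set of density tending to $0$, so $\theta\to1$ by [2].

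For small $\sigma$, the nonincreasing function $h\mapsto\theta$ must therefore jump across $(\theta_0/2,\theta_0)$. Every expected spin is nondecreasing in $h$. Hence, $m_\sigma$ jumps by at least $\theta_0$ divided by the number of vertex orbits.

It remains to treat large $\sigma$. Let $\Delta$ be the maximum degree of $G$ and fix $h_0$. Call $v$ *undecided* if $|h_0+\sigma\omega_v|\le\Delta+1$. For $\sigma$ large in terms of $\Delta$ alone, this has probability less than $1/\Delta$, so a.s. all clusters of undecided vertices in $G$ are finite.

For $|h-h_0|<1$, the spin of any other vertex is the sign of $h_0+\sigma\omega_v$. The spins in an undecided cluster can change only at fields $h$ for which $h+\sigma\omega_v$ is an integer for some $v$ in that cluster. Almost surely, $h_0$ is not such a field. Each spin is thus a.s. constant near $h_0$, and $m_\sigma$ is continuous at $h_0$ by bounded convergence. $\square$

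**6. Concluding remarks and questions.** The assumption $d\ge3$ enters through forks. In the plane, a pair of vectors cannot be perturbed into two pairs that are separated by a linear functional.

The shape of the droplets enters through Lemma 4.2. Two distant contacts with a filled simplex, if joined by a thick filled curve, produce a substantial overlap, and the overlap enlarges the simplex. Centrally symmetric droplets can instead lie face to face across a thin wall. This is one reason that our proof does not cover the lattice for which the prediction was first made.

QUESTION 6.1. Is $m_\sigma$ discontinuous for small $\sigma$ on the nearest-neighbor lattice $\mathbb Z^3$?

Theorem 1.1 leaves an intermediate range of disorder undecided.

QUESTION 6.2. On the graph of Theorem 1.1, is the set of $\sigma$ for which $m_\sigma$ has a jump an interval?
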